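\documentclass[12pt,twoside,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\Ad}{\operatorname{Ad}}
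\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Irrep}{\operatorname{Irrep}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}
\title{Traces on finite $\cW$-algebras via invariant differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Etingof and Schedler that the zeroth
Poisson homology of a centrally reduced classical $\cW$-algebra is the top
cohomology of the Springer fiber. Invariant differential operators on the Lie
algebra act on the zeroth Poisson homology of the unreduced $\cW$-algebra, and
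we show that this forces it to be free over the center. The theorem can then
be checked on a smooth fiber, where it is de Rham's theorem. The proof uses
neither the Hotta--Kashiwara theorem nor the theory of holonomic $D$-modules.
We also recover the zeroth Hochschild homology of quantum $\cW$-algebras and
the Poisson-de Rham homology in all degrees.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the computation, due to Etingof and
Schedler \cite{ES}, of the Poisson traces on a classical finite $\cW$-algebra.
Their proof rests on the theorem of Hotta and Kashiwara \cite{HK} presenting
the Springer $D$-module by generators and relations. Ours does not involve
this $D$-module. At a generic central character the answer is given by de Rham
theory, so the whole problem is to show that the space of traces does not jump
at special characters. We show that a jump would produce a nonzero module over
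invariant differential operators that is annihilated by an invariant
polynomial, and we exclude such a module by comparing two weights on a Slodowy
slice. This takes up Sections \ref{s:flat} and \ref{s:main}. The last two
sections treat quantum $\cW$-algebras and higher homology.

\subsection{Classical $\cW$-algebras and Slodowy slices}\label{ss:slice}
Let $\g$ be a complex simple Lie algebra of dimension $n$, identified with
$\g^*$ by the Killing form. Let $G$ be its adjoint group, $\fh$ a Cartan
subalgebra and $W$ the Weyl group. Put $Z:=\cO(\g)^G$, with augmentation ideal
$Z_+$. Fix a nilpotent element $e$ and an $\mathfrak{sl}_2$-triple $(e,h,f)$
(zero if $e=0$). The \emph{Slodowy slice} is $S:=e+\g^f$.

Weight bases of the two summands of $\g=\g^f\oplus[e,\g]$ give affine
coordinates $s_1,\dots,s_m$, $y_1,\dots,y_{n-m}$ on $\g$, centered at $e$, in
which $S=\{y=0\}$. The following standard facts hold for every semisimple $\g$
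\cite[\S\S 2--3]{GG}.
\begin{enumerate}
\item[(S1)] The $\CC^*$-action $x\mapsto t^2\Ad(t^{-h})x$ contracts $S$ to
$e$. The weight of $s_j$ is $n_j+1$, where $n_1,\dots,n_m$ are the dimensions
of the irreducible $\mathfrak{sl}_2$-summands of $\g$. These weights add up to
$n+m$.
\item[(S2)] For $x\in S$, the map $[f,\g]\to\g/\g^f$, $a\mapsto[x,a]$, is
bijective. Hence the action map $G\times S\to\g$ is smooth.
\item[(S3)] The classical $\cW$-algebra $\cW_e$ is $\cO(S)$, with the following
bracket. By (S2), any $\varphi\in\cO(S)$ has an extension
$\widetilde\varphi\in\cO(\g)$ whose Hamiltonian vector field
$x\mapsto[x,d_x\widetilde\varphi]$ is tangent to $S$. The restriction of this
field to $S$ is $\xi_\varphi=\{\varphi,-\}$.
\end{enumerate}
For an $\cO(\g)$-module $E$, write $E|_S:=E/\sum_i y_iE$. If $E$ is
$G$-equivariant, its pullback to $G\times S$ is $\cO(G)\otimes E|_S$. So (S2)
implies:
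\begin{enumerate}
\item[(S4)] The functor $E\mapsto E|_S$ is exact on $G$-equivariant
$\cO(\g)$-modules.
\end{enumerate}

Restriction to $S$ maps $Z$ to the Poisson center of $\cW_e$. For a character
$\eta:Z\to\CC$, let $\cW_e^\eta:=\cW_e/\ker(\eta)\cW_e$ and
$S_\eta:=\Spec\cW_e^\eta$. The character with kernel $Z_+$ is denoted by $0$.
We call $\eta$ \emph{regular} if it is evaluation at a regular semisimple
element. In that case $S_\eta$ is a smooth affine symplectic variety of
dimension $d:=m-\rk\g$. The reductive group $R:=\Stab_G(e,h,f)$ acts on all of
these objects, and its component group is $\Gamma:=\pi_0(\Stab_G(e))$.

\subsection{The Springer fiber}
Let $\rho:\widetilde\g\to\g$ be the Grothendieck--Springer map, where
$\widetilde\g$ consists of the pairs of a Borel subalgebra and an element of
it. The Springer fiber $\cB_e:=\rho^{-1}(e)$ has real dimension $d$ \cite{St}.
Springer's correspondence \cite[Theorem 1.13]{Spr} describes its top cohomology
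as
\begin{equation}\label{e:springer}
H^d(\cB_e)\cong\bigoplus_{\chi\in\Irrep_e(W)}\psi_\chi\otimes V_\chi ,
\end{equation}
where the $V_\chi$ are the irreducible $W$-modules attached to the orbit of $e$
and the $\psi_\chi$ are irreducible $\Gamma$-modules.

As in \cite{ES}, we use Slodowy's result \cite{Sl} that the natural map
$\rho^{-1}(S)\to\fh$ is a topologically trivial fibration. Its fiber over a
regular point is mapped isomorphically by $\rho$ onto the corresponding
$S_\eta$. Also, the contraction (S1) lifts along the proper map $\rho$. Thus,
for regular $\eta$, restriction gives $R$-equivariant isomorphisms
\begin{equation}\label{e:slodowy}
H^*(S_\eta)\cong H^*(\rho^{-1}(S))\cong H^*(\cB_e).
\end{equation}

\subsection{The main results}
Write $\HP_0(B):=B/\{B,B\}$ for a Poisson algebra $B$. The main theorem of
\cite{ES} is the case $\eta=0$ of the following statement.

\begin{theorem}[{\cite[Theorems 1.6 and 1.10]{ES}}]\label{t:main}
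The group $R$ acts on $\HP_0(\cW_e)$ through $\Gamma$, and
$\HP_0(\cW_e)\cong Z\otimes H^d(\cB_e)$ as $Z[\Gamma]$-modules. Consequently,
for every $\eta$ there are isomorphisms of $\Gamma$-modules
\[
\HP_0(\cW_e^\eta)\cong H^d(\cB_e)\cong
\bigoplus_{\chi\in\Irrep_e(W)}\psi_\chi\otimes V_\chi .
\]
\end{theorem}

Let $\cW_e^q$ be the quantum $\cW$-algebra, a filtered quantization of $\cW_e$
with an action of $R$ \cite{GG}. It contains the center of $U\g$, which we
identify with $Z$ by the Harish-Chandra isomorphism. Let $\cW_e^{q,\eta}$ be
its quotient by $\ker(\eta)$, and write $\HH_0(B):=B/[B,B]$.

\begin{theorem}[{\cite[Theorem 1.10]{ES}}]\label{t:quantum}
As $Z[\Gamma]$-modules, $\HH_0(\cW_e^q)\cong Z\otimes H^d(\cB_e)$. For every
$\eta$, we have $\HH_0(\cW_e^{q,\eta})\cong H^d(\cB_e)$, and the canonical map
$\HP_0(\cW_e^0)\onto\gr\HH_0(\cW_e^{q,\eta})$ is bijective.
\end{theorem}

\subsection{Higher homology}
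Our argument also applies to the Poisson-de Rham homology of \cite{ESdm}, whose
definition is given in Section \ref{s:higher}.

\begin{theorem}[{\cite[Theorem 1.13]{ES}}]\label{t:higher}
For all $\eta$ and $i$, there is an isomorphism of $\Gamma$-modules
$\HP_i^{DR}(\cW_e^\eta)\cong H^{d-i}(\cB_e)$.
\end{theorem}

\begin{remark}
In \cite{ES} this theorem has a supplement on $\HH_i(\cW_e^{q,\eta})$ for
generic $\eta$. It is derived there from \eqref{e:slodowy} and formula
\eqref{e:nt} below, independently of \cite{HK}. We do not change or repeat that
derivation.
\end{remark}

\subsection{The method and earlier work}
The proofs of Theorem \ref{t:main} known to us all pass through \cite{HK}; see
the survey \cite{ESsurvey}. The Hotta--Kashiwara theorem is proved by
identifying a holonomic system on $\g\times\fh$ with a direct image from
$\widetilde\g$, using radial parts, characteristic varieties and the Fourier
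transform. (See \cite[\S 2]{Gi} for a streamlined account of the group
version.) None of this is needed here. Apart from the facts listed above and
classical invariant theory, the proof of Theorem \ref{t:main} quotes only
Luna's fundamental lemma, local duality and the algebraic de Rham theorem.

The key step is the flatness statement in Theorem \ref{t:flat}. It can also be
deduced, by Morita theory, from the Levasseur--Stafford description of
invariant differential operators \cite{LS1,LS2}. Since that description is a
difficult theorem, we prove the statement directly, by combining two known
ideas. The weight count of Lemma \ref{l:nilp} and the descent of Lemma
\ref{l:descent} are algebraic versions of Harish-Chandra's arguments on
invariant distributions \cite{HC}; see also \cite{Wa}. Letting differential
operators act on local cohomology to obtain the Cohen--Macaulay property is due
to Van den Bergh \cite[Theorem 6.2.5]{VdB}, and the version closest to ours is
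that of Etingof, Gorsky and Losev \cite[\S 3.2]{EGL}. What we add is the direct
application to Poisson traces, through Proposition \ref{p:coinv}.

The comparison \eqref{e:slodowy} is used in \cite{ES} to pass from $\eta=0$ to
other characters, whereas we go in the opposite direction. The deduction of
Theorem \ref{t:quantum} follows \cite{ES}. Theorem \ref{t:higher} could be
obtained from Theorem \ref{t:main} by a result of Proudfoot and Schedler
\cite[Theorem 4.1]{PS}, but our argument avoids the decomposition theorem used
there.

\section{Invariant differential operators}\label{s:flat}

Let $D:=D(\g)$ be the algebra of polynomial differential operators on $\g$. Let
$\tau:\g\to D$ be the differential of the $G$-action, so that $\tau(a)$ is the
vector field $x\mapsto[x,a]$. An \emph{equivariant $D$-module} is a left
$D$-module with a compatible rational $G$-action whose differential is $\tau$.

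We have $(D\tau(\g))^G=(\tau(\g)D)^G$. Indeed, an element of either side comes
from an invariant of $D\otimes\g$, and the two orders of multiplication differ
by an invariant in $[\tau(\g),D]$, which must be zero. Put
\[
A:=D^G/(\tau(\g)D)^G .
\]
This algebra acts on the coinvariants $E/\tau(\g)E$ of every left $D$-module
$E$. It receives maps from $Z$ and from the algebra $Z'\cong Z$ of invariant
operators with constant coefficients.

\begin{theorem}\label{t:flat}
A left $A$-module which is finitely generated over $Z$ is projective over $Z$.
\end{theorem}

\subsection{Two vanishing lemmas}
In the first lemma, $\g$ may be any nonzero semisimple Lie algebra, and $G$ any
connected group with Lie algebra $\g$.

\begin{lemma}\label{l:nilp}
Let $F$ be an equivariant $D$-module. If a power of $Z_+$ annihilates $F^G$,
then $F^G=0$.
\end{lemma}

\begin{proof}
In orthonormal coordinates on $\g$, let $q=\frac12\sum x_i^2$,
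$\Delta=\frac12\sum\partial_i^2$ and $\Eu=\sum x_i\partial_i$. These operators
preserve $F^G$, and
\[
[\Delta,q^k]=k\,(\Eu+n/2-k+1)\,q^{k-1}.
\]
Suppose that $F^G\ne0$, and take the least $k\geq1$ with $q^kF^G=0$. Then
$[\Delta,q^k]F^G=0$. So any nonzero $u\in q^{k-1}F^G$ satisfies
\begin{equation}\label{e:weight}
2\Eu u=cu,\qquad\text{where } c=2k-2-n\geq-n .
\end{equation}

Let $J\subset\cO(\g)$ be the annihilator of $u$. Its zero set $Y$ is a nonempty
finite union of nilpotent orbits. For this proof, take $e$ in an orbit which is
open in $Y$. Then $e$ is an isolated point of $Y\cap S$. As $Y\cap S$ is stable
under the contraction (S1), it equals $\{e\}$. Apply (S4) to the inclusion
$\cO(\g)/J\cong\cO(\g)u\subset F$. We find that the image $\bar u$ of $u$ in
the $D(S)$-module $F|_S$ is nonzero and is killed by a power of the ideal
$(s_1,\dots,s_m)$.

The contraction is generated by the vector field $2\Eu+\tau(h)$. This is the sum
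of $\theta:=\sum_j(n_j+1)s_j\partial_{s_j}$ and a linear combination of the
$y_i\partial_{y_i}$. Since $\tau(h)u=0$, equation \eqref{e:weight} gives
$\theta\bar u=c\bar u$. Take a monomial $s^\alpha$ of maximal degree such that
$w:=s^\alpha\bar u\neq0$. Then $w$ is an eigenvector of $\theta$ with
eigenvalue at least $c$, hence at least $-n$. But $s_jw=0$ for all $j$, so
$s_j\partial_{s_j}w=-w$ and $\theta w=-(n+m)w$. This is impossible, because
$m>0$.
\end{proof}

\begin{lemma}\label{l:descent}
Let $F$ be an equivariant $D$-module and $\fp\ne0$ a prime ideal of $Z$. If
$(F^G)_\fp$ has finite length over $Z_\fp$, then it is zero.
\end{lemma}

\begin{proof}
Choose an irreducible closed subvariety $X\subset\fh$ which maps onto the zero
set of $\fp$ in $\Spec Z=\fh/W$. Its centralizer in $G$ is a Levi subgroup $L$.
Write $\fl=\fz\oplus\fs$, with $\fz$ the center and $\fs$ semisimple, so that
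$X\subset\fz$. The affine open set
\[
U:=\{x\in\fl:\ \ad x\text{ is invertible on }\g/\fl\}
\]
meets $X$. Let $\fq\subset Z_L:=\cO(U)^L$ be the prime ideal of invariants
vanishing on $X\cap U$. It lies over $\fp$.

The map $G\times^LU\to\g$ is \'etale. It sends closed orbits isomorphically to
closed orbits, since a semisimple element of $U$ has its centralizer in $L$. By
Luna's fundamental lemma \cite{Lu}, $Z_L$ is therefore \'etale over $Z$, and
$\cO(G\times^LU)=Z_L\otimes_Z\cO(\g)$. So the pullback of $F$ to $G\times^LU$
is $Z_L\otimes_ZF$. Its $G$-invariants are the $L$-invariants of its
restriction $\cO(U)\otimes_{\cO(\g)}F$ to $U$. Thus
$F':=(\cO(U)\otimes_{\cO(\g)}F)_\fq$ is an $L$-equivariant $D(\fl)$-module with
\[
(F')^L=(Z_L)_\fq\otimes_{Z_\fp}(F^G)_\fp .
\]
The ring $(Z_L)_\fq$ is faithfully flat over $Z_\fp$, and its maximal ideal is
generated by $\fp$. Hence $(F')^L$ is killed by a power of $\fq$, and it
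suffices to show that $(F')^L=0$.

The connected center of $L$ acts trivially on $F'$, because it acts on $\fl$ by
zero vector fields. So $(F')^L=(F')^{[L,L]}$. If $\fs\neq0$, apply Lemma
\ref{l:nilp} to $F'$ as a $D(\fs)$-module. This is allowed, since the
augmentation ideal of $\cO(\fs)^L$ vanishes on $\fz$ and so lies in $\fq$. If
$\fs=0$, then $F'=(F')^L$ is a module over the simple algebra $D(\fh)$ and is
killed by a nonzero polynomial, so it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{t:flat}}
Let $V$ be the module in question. Then $F:=(D/D\tau(\g))\otimes_AV$ is an
equivariant $D$-module, and $F^G=A\otimes_AV=V$ because $G$ is reductive.

Suppose that $V$ is not projective, and let $\fp$ be minimal among the primes
at which it is not free. Then $Z_\fp$ is a regular local ring of dimension
$r>0$. For $j$ the projective dimension of $V_\fp$, the module
$\Ext^j_{Z_\fp}(V_\fp,Z_\fp)$ is nonzero. It has finite length, since $j>0$ and
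$\fp$ is minimal. By local duality \cite[\S 3.5]{BH}, its Matlis dual is the
local cohomology $H^{r-j}_\fp(V)_\fp$, which is therefore also nonzero and of
finite length.

Now $H^*_\fp(F)$ is the cohomology of the \v{C}ech complex formed by localizing
$F$ at products of generators of $\fp$. These generators are invariant
functions. So $H^{r-j}_\fp(F)$ is an equivariant $D$-module, and its invariants
are $H^{r-j}_\fp(V)$. This contradicts Lemma \ref{l:descent}. \qed

\subsection{Graded modules}
The next lemma will spare us from checking finite generation. Let
$N:=D/\tau(\g)D$. This is an $(A,D)$-bimodule with $N^G=A$.

\begin{lemma}\label{l:finite}
Each $G$-isotypic component of $N$ is a finitely generated $(Z,Z')$-bimodule.
\end{lemma}

\begin{proof}
Filter $D$ by total degree in the $x_i$ and $\partial_i$. Then $\gr N$ is a
quotient of the coordinate ring $B$ of the scheme $\{(x,y)\in\g^2:[x,y]=0\}$.
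Two commuting nilpotent elements lie in the nilradical of a Borel subalgebra,
so a one-parameter subgroup contracts the pair to $(0,0)$. Hence all invariants
of positive degree vanish on the common zeros of $Z_+$ and $Z'_+$. By the
Nullstellensatz and the graded Nakayama lemma, $B^G$ is finite over
$Z\otimes Z'$. Finally, each isotypic component of $B$ is finite over $B^G$, by
Hilbert's theorem.
\end{proof}

\begin{corollary}\label{c:free}
Let $V$ be an $A$-module with a $\ZZ$-grading which is bounded below. Assume
that the elements of degree $k$ in $Z$ and $Z'$ act with degrees $2k$ and
$-2k$, respectively. Let $R$ act rationally on $V$, preserving the grading and
commuting with $Z$. Then $V\cong Z\otimes(V/Z_+V)$, compatibly with $Z$ and
$R$.
\end{corollary}

\begin{proof}
By Lemma \ref{l:finite}, $A$ is a finite sum $\sum_iZa_iZ'$. For $v\in V$, the
space $Z'v$ is finite-dimensional for degree reasons, so $Av$ is finitely
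generated over $Z$. By Theorem \ref{t:flat}, $V$ is a directed union of
projective $Z$-modules, and so is flat. Choose a graded $R$-stable complement
$V_0$ to $Z_+V$. The map $Z\otimes V_0\to V$ is onto by the graded Nakayama
lemma. By flatness its kernel vanishes modulo $Z_+$, and hence vanishes.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

It remains to make $A$ act on $\HP_0(\cW_e)$. For a left $D(S)$-module $K$, let
$i_*K:=K\otimes\CC[\partial_y]$ be the $D$-module in which the $y_i$ kill
$K=K\otimes1$. In this section we need only $K=\cO(S)$, for which $i_*K$
consists of the delta functions along $S$ and their derivatives.

\begin{proposition}\label{p:coinv}
The inclusion $K\subset i_*K$ induces an isomorphism
\[
K\Big/\sum_{\varphi\in\cO(S)}\xi_\varphi K\ \cong\ i_*K/\tau(\g)\,i_*K .
\]
\end{proposition}

\begin{proof}
Let $\sigma:\cO(S)\otimes\g\to\cO(S)\otimes(\g/\g^f)$ be the map sending $\phi$
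to $x\mapsto[x,\phi(x)]$, and let $\fk$ be its kernel. By (S2), $\sigma$ is
onto, $\cO(S)\otimes[f,\g]$ is a complement to $\fk$, and restriction of
covectors to $\g^f$ identifies $\fk$ with $\Omega^1_S$. In particular, $\fk$ is
generated by the elements $d\widetilde\varphi|_S$ of (S3).

Put $E=i_*K$, and let $E_j$ be its part of order at most $j$ in the
$\partial_{y_i}$. Filter the Chevalley--Eilenberg complex
$\wedge^\bullet\g\otimes E$ by the subcomplexes
$C_j=\bigoplus_p\wedge^p\g\otimes E_{j-p}$. The associated graded complex
$\wedge^\bullet\g\otimes K\otimes\Sym(\g/\g^f)$ is the Koszul complex of the
split surjection $\sigma$, tensored with $K$. So $C_j/C_{j-1}$ has homology
only in degree $j$, and therefore
\[
E/\tau(\g)E=H_0(C_1)=E_1/\tau(\g)K .
\]
The action map $\g\otimes K\to E_1$ sends $[f,\g]\otimes K$ isomorphically onto
a complement to $K$ in $E_1$, and it sends $\fk\otimes_{\cO(S)}K$ into $K$.
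Thus $E/\tau(\g)E$ is the quotient of $K$ by the image of
$\fk\otimes_{\cO(S)}K$.

Since $\tau(a)$ has zero divergence, we may write it with its coefficients to
the right of the derivatives. The image of $d\widetilde\varphi|_S\otimes v$,
for $v\in K$, is then seen to be
\[
\sum_j\partial_{s_j}\bigl(\xi_\varphi(s_j)\,v\bigr)
=(\xi_\varphi+\dvg\xi_\varphi)\,v .
\]
It remains to check that $\dvg\xi_\varphi=0$. The Hamiltonian field of
$\widetilde\varphi$ preserves $S$, the constant volume form on $\g$, and the
Poisson bivector. The bivector induces the form
$(a,b)\mapsto\langle[x,a],b\rangle$ on the conormal space $[f,\g]$ at $x\in S$,
and this form is nondegenerate by (S2). Contracting the volume form on $\g$
with its Pfaffian gives a nowhere vanishing volume form on $S$ which is
preserved by $\xi_\varphi$. As $S$ is an affine space, this form is a constant
multiple of $ds_1\wedge\dots\wedge ds_m$.
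\end{proof}

Taking $K=\cO(S)$, we obtain an action of $A$ on $P:=\HP_0(\cW_e)$ which
extends the action of $Z$. The $\CC^*$-action (S1) grades $D$, $\cO(S)$ and
$i_*\cO(S)$ compatibly, and preserves $\tau(\g)$. It gives weights $2k$ and
$-2k$ to the elements of degree $k$ in $Z$ and $Z'$. The grading of $P$ is
nonnegative, since $P$ is a quotient of $\cO(S)$. So Corollary \ref{c:free}
yields
\[
P\cong Z\otimes P_0,\qquad\text{where } P_0:=P/Z_+P=\HP_0(\cW_e^0).
\]
Hence $\HP_0(\cW_e^\eta)=P/\ker(\eta)P$ is isomorphic to $P_0$, as an
$R$-module, for every $\eta$.

Now let $\eta$ be regular, and let $\omega$ be the symplectic form on $S_\eta$,
which is $R$-invariant. Multiplication by $\omega^{d/2}$ identifies functions
with $d$-forms. It identifies the span of the Poisson brackets with the exact
forms, because the contractions of $\omega^{d/2}$ with the fields
$\psi\,\xi_\varphi$ span the $(d-1)$-forms, and their differentials are
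$\{\varphi,\psi\}\,\omega^{d/2}$. By the algebraic de Rham theorem \cite{Gr}
and \eqref{e:slodowy},
\[
P_0\cong\HP_0(\cW_e^\eta)\cong H^d(S_\eta)\cong H^d(\cB_e)
\]
as $R$-modules. The action on the last space factors through $\Gamma$. Together
with \eqref{e:springer}, this proves the theorem. \qed

\section{Proof of Theorem \ref{t:quantum}}

Let $\cW_e^\hbar$ be the $\cW$-algebra built from the homogenized enveloping
algebra, with relations $ab-ba=\hbar[a,b]$. It is nonnegatively graded, with
$\deg\hbar=2$, and is free over its central subalgebra $Z[\hbar]$. It
specializes to $\cW_e$ at $\hbar=0$ and to $\cW_e^q$ at $\hbar=1$. The graded
$Z[\hbar]$-module
\[
Q:=\cW_e^\hbar\big/\hbar^{-1}[\cW_e^\hbar,\cW_e^\hbar]
\]
specializes to $P$ and to $\HH_0(\cW_e^q)$, respectively. Lift $P_0$ to a graded
$R$-stable subspace of $\cW_e^\hbar$. The resulting map
$\pi:Z[\hbar]\otimes P_0\to Q$ is onto, by the graded Nakayama lemma. We show
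that it is injective.

For regular $\eta$, the $\hbar$-adic completion $B$ of $\cW_e^\hbar/(\ker\eta)$
is a deformation quantization of the smooth affine symplectic variety $S_\eta$.
For any such quantization, the results of Brylinski
\cite[Theorems 2.2.1 and 3.1.1]{Br} and Nest and Tsygan
\cite[Theorem A2.1]{NT} compute the $\hbar$-adically completed Hochschild
homology:
\begin{equation}\label{e:nt}
\HH_i(B[\hbar^{-1}])\cong H^{d-i}(S_\eta)((\hbar)).
\end{equation}
Since $P_0$ spans $\HP_0(\cW_e^\eta)$, successive approximation in $\hbar$
shows that it spans $\HH_0(B[\hbar^{-1}])$ over $\CC((\hbar))$. By \eqref{e:nt}
and Theorem \ref{t:main}, a basis of $P_0$ remains a basis there. So the
coefficients in $Z[\hbar]$ of any element of $\ker\pi$ vanish at every regular
$\eta$, and are therefore zero.

Setting $\hbar=1$ gives $\HH_0(\cW_e^q)\cong Z\otimes P_0$, and hence
$\HH_0(\cW_e^{q,\eta})\cong P_0$ for all $\eta$. The canonical surjection
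$P_0\onto\gr\HH_0(\cW_e^{q,\eta})$ is then bijective by dimension. \qed

\section{Proof of Theorem \ref{t:higher}}\label{s:higher}

Consider the right $D(S)$-module $M:=D(S)/\sum_\varphi\xi_\varphi D(S)$, on
which $Z$ acts by left multiplication. The quotient $M_\eta:=M/\ker(\eta)M$ is
the $D$-module attached in \cite{ESdm} to the embedding $S_\eta\subset S$, and
by definition
\[
\HP_i^{DR}(\cW_e^\eta)=\Tor_i^{D(S)}(M_\eta,\cO(S)).
\]
Thus, if $C:=M\otimes\wedge^\bullet\g^f$ is the Koszul complex for right
multiplication by the $\partial_{s_j}$, then these groups are the homology of
$C/\ker(\eta)C$.

Apply Proposition \ref{p:coinv} to $K=D(S)$, for which $i_*K=D/\sum_iDy_i$. We
get $M\cong N|_S$, where the restriction is taken for the right action of
$\cO(\g)$. So $M$ is a graded $(A,D(S))$-bimodule, and the $H_i(C)$ are graded
$A$-modules. Their gradings are bounded below, since we can also compute them
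from a resolution of $M$ by finitely generated graded free $D(S)$-modules. By
Corollary \ref{c:free},
\begin{equation}\label{e:hfree}
H_i(C)\cong Z\otimes\bigl(H_i(C)/Z_+H_i(C)\bigr),
\end{equation}
compatibly with $Z$ and $R$.

Next we show that $N$ is flat over $Z$. (Up to Fourier transform, this is a
result of \cite{LS2}.) Let $N_\lambda$ be an isotypic component, and let $\fn$
be a maximal ideal of $Z'$. By Lemma \ref{l:finite} and Theorem \ref{t:flat},
the $A$-modules $N_\lambda/N_\lambda\fn^k$ are flat over $Z$. Given an ideal
$I\subset Z$, put $T=I\otimes_ZN_\lambda$. It follows that the kernel of
$T\to N_\lambda$ lies in $T\fn^k$ for all $\fn$ and $k$. As $T$ is finitely
generated over $Z\otimes Z'$, this kernel is zero by Krull's intersection
theorem. So $N$ is flat. For any $Z$-module $V$, the $\cO(\g)$-module
$V\otimes_ZN$ is equivariant and restricts to $V\otimes_ZM$ on $S$. By (S4),
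$M$ is flat over $Z$ as well.

Thus $C$ is a bounded complex of flat $Z$-modules with flat homology, and its
homology commutes with base change. By \eqref{e:hfree}, the $R$-module
$\HP_i^{DR}(\cW_e^\eta)$ does not depend on $\eta$. When $\eta$ is regular,
$M_\eta$ corresponds to the $D$-module of volume forms on the symplectic
variety $S_\eta$, with $1$ corresponding to $\omega^{d/2}$ \cite[\S 2]{ESdm}.
In that case $\HP_i^{DR}(\cW_e^\eta)\cong H^{d-i}(S_\eta)$, and
\eqref{e:slodowy} completes the proof. \qed

\begin{thebibliography}{VdB91}

\bibitem[BH93]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in
Advanced Mathematics, vol.~39, Cambridge University Press, 1993.

\bibitem[Bry88]{Br}
J.-L.~Brylinski, \emph{A differential complex for Poisson manifolds},
J. Differential Geom. \textbf{28} (1988), 93--114.

\bibitem[EGL15]{EGL}
P.~Etingof, E.~Gorsky, and I.~Losev, \emph{Representations of rational
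Cherednik algebras with minimal support and torus knots}, Adv. Math.
\textbf{277} (2015), 124--180; arXiv:1304.3412.

\bibitem[ES10a]{ESdm}
P.~Etingof and T.~Schedler, \emph{Poisson traces and $D$-modules on Poisson
varieties}, with an appendix by I.~Losev, Geom. Funct. Anal. \textbf{20}
(2010), 958--987; arXiv:0908.3868.

\bibitem[ES10b]{ES}
P.~Etingof and T.~Schedler, \emph{Traces on finite $\cW$-algebras}, Transform.
Groups \textbf{15} (2010), 843--850; arXiv:1004.4634. Theorem numbers refer to
the arXiv version.

\bibitem[ES18]{ESsurvey}
P.~Etingof and T.~Schedler, \emph{Poisson traces, D-modules, and symplectic
resolutions}, Lett. Math. Phys. \textbf{108} (2018), 633--678;
arXiv:1705.00423.

\bibitem[GG02]{GG}
W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math.
Res. Not. (2002), no.~5, 243--255.

\bibitem[Gin21]{Gi}
V.~Ginzburg, \emph{Parabolic induction and the Harish-Chandra
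$\mathcal D$-module}, arXiv:2103.13594.

\bibitem[Gro66]{Gr}
A.~Grothendieck, \emph{On the de Rham cohomology of algebraic varieties},
Publ. Math. IH\'ES \textbf{29} (1966), 95--103.

\bibitem[HC64]{HC}
Harish-Chandra, \emph{Invariant differential operators and distributions on a
semisimple Lie algebra}, Amer. J. Math. \textbf{86} (1964), 534--564.

\bibitem[HK84]{HK}
R.~Hotta and M.~Kashiwara, \emph{The invariant holonomic system on a semisimple
Lie algebra}, Invent. Math. \textbf{75} (1984), 327--358.

\bibitem[LS95]{LS1}
T.~Levasseur and J.~T.~Stafford, \emph{Invariant differential operators and an
homomorphism of Harish-Chandra}, J. Amer. Math. Soc. \textbf{8} (1995),
365--372.

\bibitem[LS96]{LS2}
T.~Levasseur and J.~T.~Stafford, \emph{The kernel of an homomorphism of
Harish-Chandra}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{29} (1996), 385--397.

\bibitem[Lun73]{Lu}
D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33}
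(1973), 81--105.

\bibitem[NT95]{NT}
R.~Nest and B.~Tsygan, \emph{Algebraic index theorem}, Comm. Math. Phys.
\textbf{172} (1995), 223--262.

\bibitem[PS17]{PS}
N.~Proudfoot and T.~Schedler, \emph{Poisson-de Rham homology of hypertoric
varieties and nilpotent cones}, Selecta Math. \textbf{23} (2017), 179--202;
arXiv:1405.0743.

\bibitem[Slo80]{Sl}
P.~Slodowy, \emph{Four lectures on simple groups and singularities},
Communications of the Mathematical Institute, vol.~11, Rijksuniversiteit
Utrecht, 1980.

\bibitem[Spr78]{Spr}
T.~A.~Springer, \emph{A construction of representations of Weyl groups},
Invent. Math. \textbf{44} (1978), 279--293.

\bibitem[Ste76]{St}
R.~Steinberg, \emph{On the desingularization of the unipotent variety}, Invent.
Math. \textbf{36} (1976), 209--224.

\bibitem[VdB91]{VdB}
M.~Van den Bergh, \emph{Differential operators on semi-invariants for tori and
weighted projective spaces}, Topics in invariant theory, Lecture Notes in
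Math., vol.~1478, Springer, 1991, pp.~255--272.

\bibitem[Wal93]{Wa}
N.~R.~Wallach, \emph{Invariant differential operators on a reductive Lie
algebra and Weyl group representations}, J. Amer. Math. Soc. \textbf{6} (1993),
779--816.

\end{thebibliography}
\end{document}
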